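\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\w}{w}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\val}{val}

\title[Cardinals omitted by compact spaces]{On the closures of free sets and the cardinals omitted by compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

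\begin{abstract}
A space $X$ {\em omits} the cardinal $\tau$ if $|X|>\tau$ but no closed subspace of $X$ has cardinality $\tau$.
In the 1970s Juh\'asz asked which cardinals a compact $T_2$-space can omit under GCH, the first undecided case being $\omega_2$.

We prove that if $V=L$ then for every uncountable regular cardinal $\lambda$ there is a zero-dimensional compact $T_2$-space $X$ with the following properties:

\smallskip

\begin{itemize}
\item $|X|=\lambda^{++}$, and every closed subspace of $X$ has cardinality either at most $\lambda$ or exactly $\lambda^{++}$;

\smallskip

\item sets of size $<\lambda$ have closures of size at most $\lambda$, while some free set of size $\lambda$ has closure of size $2^{2^\lambda}$.
\end{itemize}

\smallskip

\noindent In particular, it is consistent with GCH that a compact $T_2$-space omits $\omega_2$.
\end{abstract}

\maketitle

\section{Free sets, their closures, and omitted cardinals}

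Recall that a transfinite sequence in a space $X$ is {\em free} if, wherever we cut it in two, the two parts have disjoint closures. Following Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}, we call the range of such a sequence a {\em free set}. The estimates of \cite{JSSz} pass through the closures of free sets, and their iterated exponents come largely from the bound $|\overline S|\le 2^{2^{|S|}}$. It is classical that this bound can be attained; see \cite{DJ} for a discussion in the context of free sets. It is much less clear whether the closed subsets of a space can skip the intermediate value $2^{|S|}$ altogether. For compact spaces this is an old problem.

We say that $X$ {\em omits} the cardinal $\tau$ if $|X|>\tau$ and $X$ has no closed subspace of size $\tau$. Which cardinals can be omitted by a compact space if GCH holds? Juh\'asz devoted part of his Prague lecture \cite{Ju77} to this question, and it also appears in the collection \cite{Pe}. Under GCH the space $\beta\omega$ omits $\omega_1$, while by a theorem of Juh\'asz no compact space omits both $\kappa^+$ and $\kappa^{++}$, see \cite{Ju77}. Juh\'asz and Nyikos \cite{JN} studied the problem for tame spaces, and the analogous problem for weights is treated in \cite{Ju93}. As far as we know, it has remained open whether $\omega_2$ can be omitted. Note that under GCH we have $|\beta\omega|=\omega_2$, so a space omitting $\omega_2$ contains no copy of $\beta\omega$. This rules out $\beta\omega_1$, and indeed every compact $F$-space.

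The aim of this paper is to show that in the constructible universe $\omega_2$ is omitted by a compact space, and so is the successor of every regular cardinal.

The following proposition explains how free sets enter the problem. It is a direct consequence of the theorem of Juh\'asz and Szentmikl\'ossy on convergent free sequences, and we claim no novelty for it.

\begin{proposition}\label{pr:tame}
Let $\tau$ be an uncountable regular cardinal and $X$ be a compact space with $|X|\ge\tau$. If $|\overline A|\le\tau$ for all $A\in[X]^{<\tau}$ then $X$ has a closed subspace of size $\tau$.
\end{proposition}

\begin{proof}
If $X$ has a free sequence of length $\tau$ then by \cite{JSz} it has one that converges. The closure of such a sequence consists of its limit and of the closures of its proper initial segments, so it has size $\tau$.

Assume now that there is no free sequence of length $\tau$. Take distinct points $x_\alpha$ for $\alpha<\tau$, and put $H_\alpha=\overline{\{x_\xi:\xi<\alpha\}}$ and $H=\bigcup_{\alpha<\tau}H_\alpha$. As $|H|=\tau$, it suffices to show that $H$ is closed. Suppose that $x\in\overline H\setm H$, and let $\mc W$ consist of the unions of fewer than $\tau$ open sets whose closures miss $x$. Every $H_\alpha$ is included in a member of $\mc W$. On the other hand, no member $\bigcup_{i\in I}O_i$ of $\mc W$ covers $H$. To see this, pick a point of $H\setm\bigcup_{i\in a}O_i$ for each finite $a\subseteq I$. These points lie in a single $H_\alpha$, and this compact set cannot be covered by the sets $O_i$. Now \cite[Lemma 2.1]{JSSz} yields a free set of size $\tau$, a contradiction.
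\end{proof}

Thus, under GCH, a compact space omitting $\lambda^+$ must contain a set of size $\lambda$ whose closure has the largest possible size $2^{2^\lambda}$.

All compact spaces in this paper are $T_2$. For notation not explained here we refer to \cite{Ju}.

\section{A general construction of compact spaces}

Our first lemma is purely topological. It turns a family of possibly discontinuous self-maps of a compact space into a compact space that has no closed subsets of intermediate size. The idea of replacing points by large fibres, in such a way that closed sets are forced to swallow them, goes back to Fedorchuk \cite{Fe}. We carry out all these replacements at once, and we allow them to split many points.

Two functions defined on a space $Z$ have the same {\em germ} at $z\in Z$ if they agree on a neighbourhood of $z$. For $g:Z\to Z$ and $H\subseteq Z$ we put
$$\val(g,H)=\{g(z): z\in H\text{ and $g$ is constant on a neighbourhood of $z$ in $Z$}\}.$$

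\begin{lemma}\label{lm:main}
Let $\lambda=\lambda^{<\lambda}$ be an uncountable regular cardinal, $Z$ be a compact space, and $\mc G$ be a family of arbitrary maps from $Z$ to $Z$ such that
\begin{enumerate}[(a)]
\item at each point of $Z$ the members of $\mc G$ have fewer than $\lambda$ non-constant germs,
\item for each closed $H\subseteq Z$ with $|H|>\lambda$ there is $g\in\mc G$ such that $\val(g,H)$ is dense in $Z$.
\end{enumerate}
Put $\Sigma=\mc G^{<\omega}$. Then there is a closed subspace $X$ of $Z^\Sigma$ such that $X$ maps continuously onto $Z$, $\,|X|\le(\lambda\cdot|Z|\cdot|\mc G|)^{<\lambda}$, and every closed $K\subseteq X$ with $|K|>\lambda$ maps continuously onto $Z$.
\end{lemma}

\begin{proof}
For $z\in Z$ and $\sigma=\langle g_1,\dots,g_n\rangle\in\Sigma$ let $z\cdot\sigma=g_n(\dots g_1(z)\dots)$, and let $z\cdot\emptyset=z$. Define $h(z)=\langle z\cdot\sigma:\sigma\in\Sigma\rangle$, and let $X$ be the closure of $h[Z]$ in $Z^\Sigma$. The projection to the coordinate $\emptyset$ maps $X$ onto $Z$.

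Let $x\in X$, $\,\sigma,\rho\in\Sigma$ and $g,g'\in\mc G$. We claim that
\begin{align}
&\text{if $g$ has the constant value $w$ near $x(\sigma)$ then } x(\sigma\cat g\cat\rho)=w\cdot\rho,\label{eq:const}\\
&\text{if $g$ and $g'$ have the same germ at $x(\sigma)$ then } x(\sigma\cat g\cat\rho)=x(\sigma\cat g'\cat\rho).\label{eq:germ}
\end{align}
Indeed, let $V$ be an open neighbourhood of $x(\sigma)$ that witnesses the hypothesis. Then $x$ is in the closure of $\{h(z):z\cdot\sigma\in V\}$. All points of this set satisfy the required equation, and that equation defines a closed subset of $Z^\Sigma$.

By (a), for each $z\in Z$ we may fix $Q(z)\in[\mc G]^{<\lambda}$ that contains a representative of every non-constant germ of $\mc G$ at $z$. For $x\in X$ let $S(x)$ be the smallest subset of $\Sigma$ that contains $\emptyset$, and contains $\sigma\cat q$ whenever it contains $\sigma$ and $q\in Q(x(\sigma))$. Since $\lambda$ is regular and uncountable, we have $|S(x)|<\lambda$.

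The map $x\mapsto x\rest S(x)$ is one-to-one. For assume that $S(x)=S(y)=S$ and $x\rest S=y\rest S$. We show by induction on the length of $\rho$ that $x(\sigma\cat\rho)=y(\sigma\cat\rho)$ for all $\sigma\in S$; the case $\sigma=\emptyset$ then gives $x=y$. For $\rho=\emptyset$ this is our assumption. Let $\rho=g\cat\rho'$ and $z=x(\sigma)=y(\sigma)$. If $g$ is constant near $z$ then we are done by \eqref{eq:const}. Otherwise $g$ has the same germ at $z$ as some $q\in Q(z)$. Then $\sigma\cat q\in S$, so \eqref{eq:germ} and the inductive hypothesis give
$$x(\sigma\cat g\cat\rho')=x(\sigma\cat q\cat\rho')=y(\sigma\cat q\cat\rho')=y(\sigma\cat g\cat\rho').$$
This proves injectivity, and the bound on $|X|$ follows.

Now let $K\subseteq X$ be closed, and consider the compact sets $H_\sigma=\{x(\sigma):x\in K\}$. Suppose first that $|H_\sigma|\le\lambda$ for all $\sigma\in\Sigma$. Let $S^*$ be the smallest subset of $\Sigma$ that contains $\emptyset$, and contains $\sigma\cat q$ whenever it contains $\sigma$ and $q\in Q(z)$ for some $z\in H_\sigma$. Then $|S^*|\le\lambda$. For each $x\in K$ the function $x\rest S(x)$ is a subset of size $<\lambda$ of the set $\bigcup_{\sigma\in S^*}\{\sigma\}\times H_\sigma$, which has size at most $\lambda$. Hence $|K|\le\lambda^{<\lambda}=\lambda$.

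So if $|K|>\lambda$ then $|H_\sigma|>\lambda$ for some $\sigma$. Choose $g$ for $H_\sigma$ by (b). By \eqref{eq:const} we have $\val(g,H_\sigma)\subseteq H_{\sigma\cat g}$, hence $H_{\sigma\cat g}=Z$. Thus the projection to the coordinate $\sigma\cat g$ maps $K$ onto $Z$.
\end{proof}

The two conditions of Lemma \ref{lm:main} pull in opposite directions: (b) asks for many maps, while (a) says that locally there are only few. The rest of the paper is spent on reconciling them in a space $Z$ of size $2^{2^\lambda}$.

\section{A compact space built from a morass}

We first list the combinatorial principles that we are going to use. Let us write $S=\{\alpha<\lambda^+:\cf(\alpha)=\lambda\}$.

\begin{definition}\label{df:suitable}
An uncountable regular cardinal $\lambda$ is {\em suitable} if the following hold.
\begin{enumerate}[(S1)]
\item $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.
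\item There is a neat simplified $(\lambda,1)$-morass.
\item $\square_\lambda$ holds: there are clubs $C_\alpha\subseteq\alpha$ of order type $\le\lambda$, for all limit $\alpha<\lambda^+$, such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta$ is a limit point of $C_\alpha$.
\item There are clubs $D_\alpha\subseteq\alpha$, for $\alpha\in S$, such that every club in $\lambda^+$ includes some $D_\alpha$.
\item There is a family $\mc E$ of clubs in $\lambda$ such that every club in $\lambda$ includes a member of $\mc E$, and $|\{E\cap(\delta+1):E\in\mc E\}|<\lambda$ for all $\delta<\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:L}
If $V=L$ then every uncountable regular cardinal is suitable.
\end{lemma}

\begin{proof}
We use the classical results of Jensen, see \cite{Je} and \cite{De}. In $L$ we have GCH, $\square_\lambda$, $\diamondsuit(S)$ and a $(\lambda,1)$-morass. The last of these yields (S2) by Velleman \cite{Ve}. For (S4), let $D_\alpha$ be the $\alpha$th term of a $\diamondsuit(S)$-sequence if this is a club in $\alpha$, and let $D_\alpha=\alpha$ otherwise.

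If $\lambda$ is inaccessible then the family of all clubs witnesses (S5). If $\lambda$ is a successor then $\diamondsuit^+_\lambda$ holds in $L$. That is, there are families $\mc A_\delta$ of size $<\lambda$ such that for each $A\subseteq\lambda$ there is a club $C$ with $A\cap\delta,\,C\cap\delta\in\mc A_\delta$ for all $\delta\in C$. Let $\mc E$ consist of those clubs $E$ for which $E\cap\gamma$ is the intersection of two members of $\mc A_\gamma$ whenever $\gamma\in E$. If $A$ is a club then $A\cap C\in\mc E$. Moreover, a non-empty set of the form $E\cap(\delta+1)$ is determined by its maximum $\gamma$ and by $E\cap\gamma$, so there are fewer than $\lambda$ such sets.
\end{proof}

From now on $\lambda$ is a fixed suitable cardinal. The morass of (S2) consists of ordinals $\theta_\delta$ for $\delta\le\lambda$, where $\theta_\delta<\lambda$ if $\delta<\lambda$ and $\theta_\lambda=\lambda^+$, and of non-empty families $\mc M_{\eta\delta}$ of strictly increasing maps from $\theta_\eta$ to $\theta_\delta$ for $\eta\le\delta\le\lambda$, where $\mc M_{\delta\delta}=\{\mathrm{id}\}$. We need only the following of its standard properties, see \cite{Ve}.
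\begin{enumerate}[(M1)]
\item $\mc M_{\eta\varepsilon}=\{f\circ f':f\in\mc M_{\delta\varepsilon},\,f'\in\mc M_{\eta\delta}\}$ for $\eta\le\delta\le\varepsilon$.
\item The ranges of the members of $\mc M_{\eta\delta}$ cover $\theta_\delta$.
\item If $f,f'\in\mc M_{\eta\delta}$ and $f(\xi)=f'(\xi')$ then $\xi=\xi'$ and $f\rest\xi=f'\rest\xi$.
\item If $\delta$ is a limit ordinal then every finite subset of $\theta_\delta$ is included in the range of some $f\in\mc M_{\eta\delta}$ with $\eta<\delta$.
\end{enumerate}

Let $T_\delta$ be the tree of all $0$-$1$ sequences of length $<\theta_\delta$, and let $T=T_\lambda$. We denote the length of $t$ by $\ell(t)$. Given $\eta\le\delta$ and $t\in T_\delta$ of length $\alpha$, choose $f\in\mc M_{\eta\delta}$ with $\alpha\in\ran f$ and put
$$A^\delta_\eta(\alpha)=\alpha\cap\ran f\qquad\text{and}\qquad\pi^\delta_\eta(t)=t\circ f\in T_\eta.$$
By (M2) and (M3) these are well defined, and $\pi^\delta_\eta(t)$ has length $f^{-1}(\alpha)$.

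\begin{lemma}\label{lm:proj}
\begin{enumerate}[(i)]
\item The sets $A^\delta_\eta(\alpha)$ are increasing and continuous in $\eta\le\delta$, and $A^\delta_\delta(\alpha)=\alpha$. If $f\in\mc M_{\delta\varepsilon}$ then $A^\varepsilon_\eta(f(\alpha))=f[A^\delta_\eta(\alpha)]$.
\item $\pi^\delta_\eta$ maps $T_\delta$ onto $T_\eta$, and $\pi^\delta_\eta\circ\pi^\varepsilon_\delta=\pi^\varepsilon_\eta$.
\item If $\xi\le\zeta$ both belong to $A^\delta_\eta(\ell(t))\cup\{\ell(t)\}$ then $\pi^\delta_\eta(t\rest\xi)\subseteq\pi^\delta_\eta(t\rest\zeta)$.
\item If $s,t\in T_\delta$ then for all $\eta\le\delta$ in some neighbourhood of $\delta$ we have $s\subseteq t$ if and only if $\pi^\delta_\eta(s)\subseteq\pi^\delta_\eta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from (M1), except for continuity and surjectivity. To check continuity at a limit $\eta$, take $f\in\mc M_{\eta\delta}$ with $\xi,\alpha\in\ran f$ and apply (M4) to $\{f^{-1}(\xi),f^{-1}(\alpha)\}$. For surjectivity, given $u\in T_\eta$ and $f\in\mc M_{\eta\delta}$, choose $t$ of length $f(\ell(u))$ with $t\circ f=u$. In (iii) the same map $f$ computes both projections.

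Part (iv) is trivial if $\delta$ is not a limit. If it is, then by (M4) and (M1), for all large enough $\eta<\delta$ there is $f\in\mc M_{\eta\delta}$ whose range contains $\ell(s)$, $\ell(t)$, and a place where $s$ and $t$ differ, if there is one. For such an $f$ we have $s\subseteq t$ if and only if $s\circ f\subseteq t\circ f$.
\end{proof}

By a {\em path} in $T_\delta$ we mean a (possibly empty) chain that is closed under taking initial segments. We now define
$$Z=\{(\delta,c):\delta\le\lambda\text{ and $c$ is a path in }T_\delta\},$$
and we call $\lev(\delta,c)=\delta$ the {\em level} of the point $(\delta,c)$. For $t\in T$ put
$$U_t=\{(\delta,c)\in Z:\pi^\lambda_\delta(t)\in c\}.$$
We give $Z$ the coarsest topology in which all the sets $U_t$ are clopen and the map $\lev:Z\to\lambda+1$ is continuous. For $u\in T_\delta$ we also write
$$U^\delta_u=\{(\eta,c)\in Z:\eta\le\delta\text{ and }\pi^\delta_\eta(u)\in c\}.$$
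By Lemma \ref{lm:proj}(ii) this is the set of points of $U_t$ of level $\le\delta$, for any $t$ with $\pi^\lambda_\delta(t)=u$. In particular, it is clopen. Lemma \ref{lm:proj}(iii) now takes the following form, which we shall use repeatedly. If $t\in T_\delta$ and $\lev(y)=\eta\le\delta$ then
\begin{equation}\label{eq:mono}
\{\xi: y\in U^\delta_{t\rest\xi}\}\ \text{ meets }\ A^\delta_\eta(\ell(t))\cup\{\ell(t)\}\ \text{ in an initial segment}.
\end{equation}
Finally, let $W$ be the open set of all points of level $<\lambda$.

\begin{lemma}\label{lm:Z}
$Z$ is a zero-dimensional compact space with $|Z|=2^{2^\lambda}$, $\,\w(Z)=\lambda^+$ and $d(Z)=\lambda$. The set $W$ is dense in $Z$ and has size $\lambda$.
\end{lemma}

\begin{proof}
$Z$ is clearly zero-dimensional, and it is $T_2$ because the maps $\pi^\lambda_\delta$ are onto. To prove compactness, let $\mc U$ be an ultrafilter on $Z$ and let $\delta$ be the limit of its image under $\lev$. Then $\mc U$ concentrates on points whose level is $\le\delta$ and lies in any prescribed neighbourhood of $\delta$. So by Lemma \ref{lm:proj}(iv) the set $c=\{u\in T_\delta:U^\delta_u\in\mc U\}$ is a path. For each $t\in T$ we have $U_t\in\mc U$ if and only if $\pi^\lambda_\delta(t)\in c$, hence $\mc U$ converges to $(\delta,c)$.

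A path is determined by its union up to two possibilities, so (S1) gives $|W|=\lambda$ and $|Z|=2^{\lambda^+}=2^{2^\lambda}$. Next, $|T|=\lambda^+$ gives $\w(Z)\le\lambda^+$, and $|Z|>2^\lambda$ gives the reverse inequality.

To see that $W$ is dense, let $c$ be a path in $T$, and let $a\subseteq c$ and $b\subseteq T\setm c$ be finite. Let $c_\eta$ be the set of all initial segments of members of $\pi^\lambda_\eta[a]$. By Lemma \ref{lm:proj}(iv), for all large $\eta<\lambda$ this is a path, and $(\eta,c_\eta)$ belongs to $U_t$ for all $t\in a$ and for no $t\in b$. Finally, a set of size $<\lambda$ misses the non-empty open set $\lev^{-1}(\delta+1)$ for some $\delta<\lambda$, so $d(Z)=\lambda$.
\end{proof}

\section{Omitting the successor of a regular cardinal}

Let $P=\{p\in T:\ell(p)\in S\}$. We are going to attach a map $g_p:Z\to Z$ to each $p\in P$. Roughly speaking, $g_p(z)$ will record how long the point $z$ follows $p$.

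If $c$ is a path in $T$ and $p\notin c$, let $\beta(c,p)$ be the least $\xi$ with $p\rest\xi\notin c$. For a family $\mc C$ of paths in $T$ we put
$$B(\mc C,p)=\ell(p)\cap\{\beta(c,p):c\in\mc C,\ p\notin c\}.$$
The next lemma says that we can predict, for some $p$, where the members of a large family of paths branch off from $p$.

\begin{lemma}\label{lm:guess}
There are clubs $G_p\subseteq\ell(p)$, for $p\in P$, with the following property. For every family $\mc C$ of more than $\lambda$ paths in $T$ there is $p\in P$ such that all large enough members of $G_p$ are limit points of $B(\mc C,p)$.
\end{lemma}

\begin{proof}
For a path $c$ and $\gamma<\lambda^+$ let $c|\gamma=\{t\in c:\ell(t)<\gamma\}$, and let $\mc C|\gamma=\{c|\gamma:c\in\mc C\}$. Call $c$ {\em bounded} if $c=c|\gamma$ for some $\gamma<\lambda^+$. By (S1) we may write $P=\{p_\zeta:\zeta<\lambda^+\}$ without repetitions, and list as $\{\mc C_\zeta:\zeta<\lambda^+\}$ all families of at most $\lambda$ bounded paths.

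Let $p=p_\zeta$ and $\alpha=\ell(p)$. For each $\zeta'<\zeta$ for which $B(\mc C_{\zeta'},p)$ is unbounded in $\alpha$, the limit points of this set form a club in $\alpha$. There are at most $\lambda=\cf(\alpha)$ such clubs. So, by taking a diagonal intersection, we obtain a club $G_p\subseteq D_\alpha$ that is included in each of them apart from a bounded set.

Now let $\mc C$ be given. We may assume that $|\mc C|=\lambda^+$.

\smallskip

{\em Case 1: $|\mc C|\gamma|>\lambda$ for some $\gamma<\lambda^+$.} Take the least such $\gamma$. It is a limit ordinal, since $c|\xi$ leaves at most three possibilities for $c|(\xi+1)$. As $c|\gamma$ is determined by the paths $c|\xi$ for cofinally many $\xi<\gamma$, the equality $\lambda^{<\lambda}=\lambda$ implies $\cf(\gamma)=\lambda$. By the minimality of $\gamma$ there is $\mc C'\subseteq\mc C$ of size at most $\lambda$ with $\mc C'|\xi=\mc C|\xi$ for all $\xi<\gamma$. Let $\mc C'|\gamma=\mc C_{\zeta'}$.

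All but at most $\lambda$ members of $\mc C|\gamma$ have the form $d_p=\{p\rest\xi:\xi<\gamma\}$ for some $p\in P$ of length $\gamma$. So we can choose $p=p_\zeta$ of length $\gamma$ with $\zeta>\zeta'$ and $d_p\in(\mc C|\gamma)\setm\mc C_{\zeta'}$. For each $\xi<\gamma$ there is $c\in\mc C_{\zeta'}$ with $c|\xi=d_p|\xi$. Since $c\ne d_p$, we have $\xi\le\beta(c,p)<\gamma$. Thus $B(\mc C_{\zeta'},p)$ is unbounded in $\gamma$. It is included in $B(\mc C,p)$, so $p$ is as required.

\smallskip

{\em Case 2: $|\mc C|\gamma|\le\lambda$ for all $\gamma<\lambda^+$.} Call $d\in\mc C|\gamma$ {\em heavy} at $\gamma$ if $c|\gamma=d$ for $\lambda^+$ many $c\in\mc C$. For every $\gamma$ there is such a $d$. Let $G$ be a club in $\lambda^+$, consisting of limit ordinals $\gamma'$ with the following property: whenever $\gamma<\gamma'$ and $d$ is heavy at $\gamma$, there are $c_0,c_1\in\mc C$ and $\xi<\gamma'$ with $c_0|\gamma=c_1|\gamma=d$ and $c_0|\xi\ne c_1|\xi$.

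By (S4) there is $\alpha\in S$ with $D_\alpha\subseteq G$. Let $d$ be heavy at $\alpha$. Then $d$ has members of all lengths below $\alpha$, for otherwise $d$ itself would be the only path $c$ with $c|\alpha=d$. So $d=\{p\rest\xi:\xi<\alpha\}$ for some $p\in P$ of length $\alpha$. Let $\gamma<\gamma'\in D_\alpha$. As $d|\gamma$ is heavy at $\gamma$, there are $c\in\mc C$ and $\xi<\gamma'$ with $c|\gamma=d|\gamma$ and $c|\xi\ne d|\xi$. This means that $\gamma\le\beta(c,p)<\gamma'$. Hence every member of $D_\alpha$, and so every member of $G_p$, is a limit point of $B(\mc C,p)$.
\end{proof}

We can now define our maps. Fix a function $\varphi:\lambda+1\to W$ that takes each value at cofinally many successor ordinals below $\lambda$.

Let $p\in P$ and $\alpha=\ell(p)$, and let $\langle\alpha_i:i<\lambda\rangle$ be the increasing enumeration of the club $C_\alpha$ from (S3). Let us write $A_\eta=A^\lambda_\eta(\alpha)$. For $\eta<\lambda$ these sets have size $<\lambda$, and they form a continuous increasing chain with union $\alpha$. So by (S5) we may choose $E_p\in\mc E$ such that every $\eta\in E_p$ is a limit ordinal satisfying
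\begin{equation}\label{eq:E}
\alpha_\eta\in G_p\qquad\text{and}\qquad\{\alpha_i:i<\eta\}\subseteq A_\eta\subseteq\alpha_\eta.
\end{equation}
In particular, $\{\alpha_i:i<\eta\}$ is then a cofinal subset of $A_\eta$. For $\eta\in E_p$ put
$$H^p_\eta=\{y\in Z:\lev(y)\ge\eta\text{ and }y\in U_{p\rest\xi}\text{ for all }\xi\in A_\eta\}.$$
These sets decrease as $\eta$ increases. Finally, let
$$n_p(y)=\otp\{\eta\in E_p:y\in H^p_\eta\},\qquad
g_p(y)=\begin{cases}\varphi(n_p(y))&\text{if }y\notin U_p,\\ \varphi(0)&\text{if }y\in U_p.\end{cases}$$

We have to count the germs of these maps. At points of $W$ this is done with the help of the morass, and at the remaining points with the help of $\square_\lambda$.

\begin{lemma}\label{lm:low}
At each point of $W$ the maps $g_p$ have fewer than $\lambda$ non-constant germs.
\end{lemma}

\begin{proof}
Let $z=(\delta,c)\in W$ and $p\in P$. If $z\in U_p$ then $g_p$ is constant near $z$, so assume that $\bar p=\pi^\lambda_\delta(p)$ is not in $c$. Let $\bar\alpha=\ell(\bar p)$, and let $u=\bar p\rest\beta$ be the shortest initial segment of $\bar p$ that is not in $c$. By Lemma \ref{lm:proj}(i), the set $V$ of all $y\notin U^\delta_u$ such that
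$$\lev(y)\le\delta\qquad\text{and}\qquad\beta\in A^\delta_{\lev(y)}(\bar\alpha)\cup\{\bar\alpha\}$$
is a neighbourhood of $z$. It depends only on $z$, $\bar\alpha$ and $u$.

Take $f\in\mc M_{\delta\lambda}$ with $f(\bar\alpha)=\ell(p)$. Then $A_\eta=f[A^\delta_\eta(\bar\alpha)]$ for $\eta\le\delta$, and $\pi^\lambda_\delta(p\rest f(\xi))=\bar p\rest\xi$ for $\xi\le\bar\alpha$. Let $y\in V$. By \eqref{eq:mono} we have $y\notin U^\delta_{\bar p\rest\xi}$ whenever $\xi\ge\beta$ belongs to $A^\delta_{\lev(y)}(\bar\alpha)\cup\{\bar\alpha\}$. Consequently $y\notin U_p$, and for $\eta\in E_p$ we have $y\in H^p_\eta$ if and only if
$$\eta\le\lev(y),\qquad A^\delta_\eta(\bar\alpha)\subseteq\beta,\qquad\text{and}\qquad y\in U^\delta_{u\rest\xi}\ \text{ for all }\xi\in A^\delta_\eta(\bar\alpha).$$
So $g_p\rest V$ is determined by $\bar\alpha$, $u$ and $E_p\cap(\delta+1)$.

All proper initial segments of $u$ are in $c$, hence $u$ is determined by its length and by its last term, if it has one. Since $\theta_\delta<\lambda$, there are fewer than $\lambda$ possibilities for $\bar\alpha$ and $u$. By (S5) the same is true of $E_p\cap(\delta+1)$.
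\end{proof}

\begin{lemma}\label{lm:top}
Let $z=(\lambda,c)\in Z\setm W$.
\begin{enumerate}[(i)]
\item Assume that $p\in P$ has length $\alpha$, that $\mu<\mu'$ are consecutive members of $E_p$, and that $\alpha_\mu<\beta(c,p)<\alpha_{\mu'}$. Then $g_p$ has the constant value $\varphi(\otp(E_p\cap\mu)+1)$ near $z$.
\item The maps $g_p$ have fewer than $\lambda$ non-constant germs at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in c$ then $g_p$ is constant near $z$. There is at most one $p\in P$ such that $\beta(c,p)=\ell(p)$, because then $c$ is the set of all proper initial segments of $p$. It remains to consider those $p\in P$ for which $\beta=\beta(c,p)$ is less than $\alpha=\ell(p)$.

Fix such a $p$, and let $\mu'$ be the least member of $E_p$ with $\alpha_{\mu'}>\beta$. Choose $\delta<\lambda$ such that $\delta\ge\mu'$ and $\beta\in A_\delta$. Then
$$V=\{y\in Z:\lev(y)\ge\delta\}\setm U_{p\rest\beta}$$
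is a neighbourhood of $z$. By \eqref{eq:E} the set $A_{\mu'}$ has an element above $\beta$. So it follows from \eqref{eq:mono} that $V$ is disjoint from $U_p$ and from $H^p_{\mu'}$. Moreover, \eqref{eq:mono} and \eqref{eq:E} imply that for $y\in V$ and $\eta\in E_p\cap\mu'$ we have
\begin{equation}\label{eq:H}
y\in H^p_\eta\quad\Longleftrightarrow\quad y\in U_{p\rest\alpha_i}\text{ for all }i<\eta.
\end{equation}

If $\mu'=\min E_p$ then $g_p$ is constant on $V$. Otherwise, as $E_p$ is closed and the sequence $\langle\alpha_i:i<\lambda\rangle$ is continuous, the minimality of $\mu'$ implies that $\mu'$ has an immediate predecessor $\mu$ in $E_p$. Of course, $\alpha_\mu\le\beta$.

Suppose that $\alpha_\mu<\beta$. By increasing $\delta$ we may assume that $\alpha_\mu\in A_\delta$. Then $V\cap U_{p\rest\alpha_\mu}$ is a neighbourhood of $z$, and by \eqref{eq:mono} it is included in $H^p_\mu$. So $n_p$ has the constant value $\otp(E_p\cap\mu)+1$ on it. This proves (i).

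Suppose, finally, that $\alpha_\mu=\beta$. Then $\beta$ is a limit point of $C_\alpha$, and $c=\{p\rest\xi:\xi<\beta\}$. So $\beta$ and $p\rest\beta$ are determined by $z$. By (S3) we have $\{\alpha_i:i<\mu\}=C_\beta$, hence $\mu$ and $\langle\alpha_i:i<\mu\rangle$ are determined by $z$ as well. By \eqref{eq:H}, the germ of $g_p$ at $z$ now depends only on $E_p\cap(\mu+1)$. By (S5) there are fewer than $\lambda$ such sets, and this proves (ii).
\end{proof}

Everything is now in place for our main theorem.

\begin{theorem}\label{tm:main}
For every suitable cardinal $\lambda$ there is a zero-dimensional compact space $X$ of weight $\lambda^+$ and cardinality $2^{2^\lambda}$ such that
\begin{enumerate}[(i)]
\item every closed subspace of $X$ has cardinality either at most $\lambda$ or exactly $2^{2^\lambda}$,
\item $|\overline A|\le\lambda$ for all $A\in[X]^{<\lambda}$,
\item some free set of size $\lambda$ in $X$ has closure of size $2^{2^\lambda}$.
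\end{enumerate}
In particular, $X$ omits $\lambda^+$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lm:main} to $Z$ and $\mc G=\{g_p:p\in P\}$. Condition (a) holds by Lemmas \ref{lm:low} and \ref{lm:top}(ii).

To check (b), let $H\subseteq Z$ have size $>\lambda$. Since $|W|=\lambda$, the family $\mc C=\{c:(\lambda,c)\in H\}$ also has size $>\lambda$. Choose $p$ for $\mc C$ by Lemma \ref{lm:guess}, and let $\alpha=\ell(p)$. If $\mu<\mu'$ are consecutive members of $E_p$ and $\mu$ is large enough, then $\alpha_{\mu'}\in G_p$ is a limit point of $B(\mc C,p)$. So there is $c\in\mc C$ with $\alpha_\mu<\beta(c,p)<\alpha_{\mu'}$, and Lemma \ref{lm:top}(i) gives
$$\varphi(\otp(E_p\cap\mu)+1)\in\val(g_p,H).$$
By the choice of $\varphi$, it follows that $\val(g_p,H)$ includes the dense set $W$.

Let $X\subseteq Z^\Sigma$ be the space provided by Lemma \ref{lm:main}. It is zero-dimensional and compact. As $|\Sigma|\le\lambda^+$ and $X$ maps onto $Z$, we have $\w(X)=\lambda^+$ and
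$$2^{\lambda^+}=|Z|\le|X|\le(2^{\lambda^+})^{<\lambda}=2^{\lambda^+}.$$
Every closed subspace of $X$ of size $>\lambda$ maps continuously onto $Z$. This gives (i), and because $d(Z)=\lambda$ it gives (ii) as well.

For (iii), take any $p\in P$ and let $\alpha=\ell(p)$. For $\mu\in E_p$ let
$$z_\mu=(\lambda,\{p\rest\xi:\xi\le\alpha_\mu\}),$$
and choose $x_\mu\in X$ with $x_\mu(\emptyset)=z_\mu$. For $\eta,\mu\in E_p$ we have $z_\mu\in U_{p\rest\alpha_\eta}$ if and only if $\mu\ge\eta$, so $\langle x_\mu:\mu\in E_p\rangle$ is a free sequence. By Lemma \ref{lm:top}(i) and \eqref{eq:const}, the values of the points $x_\mu$ at the coordinate $\langle g_p\rangle$ exhaust $W$. Hence the closure of this free set maps onto $Z$.
\end{proof}

Theorem \ref{tm:main} and Lemma \ref{lm:L} yield the answer promised in the first section.

\begin{corollary}\label{cr:omega2}
If $V=L$ then for every uncountable regular $\lambda$ there is a compact space of cardinality $\lambda^{++}$ that omits $\lambda^+$. In particular, it is consistent with GCH that there is a compact space of cardinality $\omega_3$ that has no closed subspace of cardinality $\omega_2$.
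\end{corollary}

So the theorem that two consecutive successor cardinals cannot both be omitted under GCH is best possible: one of them can. We also know that $\beta\omega$ omits $\omega_1$ under CH, and that by Proposition \ref{pr:tame} no compact space omits a strongly inaccessible cardinal. Hence we obtain the following.

\begin{corollary}\label{cr:reg}
Assume $V=L$, and let $\tau$ be an uncountable regular cardinal that is not the successor of a singular cardinal. Then some compact space omits $\tau$ if and only if $\tau$ is a successor cardinal.
\end{corollary}

Our method says nothing about singular cardinals and their successors. We also do not know if GCH alone implies the existence of a compact space that omits $\omega_2$.

\end{document}
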